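\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\W}{\mathcal W}
\newcommand{\mc}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}

\title[Optimal rate in the large friction limit]{Optimal rate in the large friction limit of pressureless Euler equations with nonlocal forces and bounded density}
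\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that dissipative solutions of the pressureless Euler equations with alignment and Coulomb repulsion converge to the solution of the aggregation equation at the optimal rate $\mathcal O(\e)$ in the large friction limit. The result holds on every finite time interval, for every positive damping coefficient, every bounded initial density with finite second moment, and every bounded log-Lipschitz initial velocity. In particular, the data may be ill prepared and the limiting velocity need not be Lipschitz. The proof rests on a new estimate for the Coulomb flow: along each trajectory, the square of the strain at scale $\ell$ has time integral $\mathcal O(\log(1/\ell))$. For regular potentials we obtain the same rate for arbitrary data with bounded kinetic energy.
\end{abstract}

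\maketitle

\section{Introduction}

This paper concerns the rate of convergence in the large friction limit of the pressureless Euler equations with nonlocal forces in $\R^d$, $d\ge1$. The density $\rho^\e$ and the velocity $u^\e$ solve
\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho^\e+\nabla\cdot(\rho^\e u^\e)=0,\\
&\e\pa_t(\rho^\e u^\e)+\e\nabla\cdot(\rho^\e u^\e\otimes u^\e)=\rho^\e K\star\rho^\e-\rho^\e\cL_{\rho^\e}u^\e .
\end{aligned}
\end{equation}
Here $K=-\nabla W$ is the force generated by an even potential $W$. The operator
\[
\cL_\rho u(x):=\gamma u(x)+\int\phi(x-y)(u(x)-u(y))\,\rho(dy)
\]
combines a linear damping of strength $\gamma>0$ with a Cucker--Smale alignment, whose weight $\phi\ge0$ is even. System \eqref{euler} is the mono-kinetic mean-field description \cite{CC21} of the particle model
\[
\e\ddot x_i=-\gamma\dot x_i+\frac1N\sum_{j\ne i}K(x_i-x_j)+\frac1N\sum_{j}\phi(x_i-x_j)(\dot x_j-\dot x_i).
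\]
Setting $\e=0$ in \eqref{euler} leads to the aggregation equation
\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \cL_\rho u=K\star\rho .
\end{equation}
Its second relation can be rewritten as
\begin{equation}\label{nu}
\nu u=K\star\rho+\phi\star(\rho u),\qquad \nu:=\gamma+\phi\star\rho .
\end{equation}
We consider regular potentials, meaning $\nabla W\in\W^{1,\infty}$, and the Coulomb potential, for which $-\Delta W=\delta_0$ and $K(x)=c_dx|x|^{-d}$ with $c_d=|\mathbb S^{d-1}|^{-1}$.

Small inertia limits of kinetic models were studied in \cite{Jab00,FST16,CC20}, and the relative entropy approach to Euler systems with pressure was developed in \cite{LT17}. The work closest to ours is that of Choi \cite{Choi}, who treated \eqref{euler} for both classes of potentials. Assuming that $\gamma$ is large and that $u$ is Lipschitz, he bounded the error in the density by the initial error in the density plus
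\[
C\e+C\sqrt\e\,\|u_0^\e-u(0)\|_{L^2(\rho_0^\e)}.
\]
This gives the rate $\e$ for well-prepared data and $\sqrt\e$ otherwise. For the velocity, his rate in the supremum norm in time is $\sqrt\e$ for well-prepared data. Carrillo and Choi \cite{CC21} proved the corresponding estimate for particles, again with $\gamma$ large. Choi and Jeong \cite{CJ21} treated Riesz potentials without alignment. Both works require $u$ to be Lipschitz. For Euler--Poisson systems with pressure, relaxation limits for large smooth data were recently obtained in \cite{CJu26,PSX26}; the second of these gives the rate $\e$ for ill-prepared data.

In the Coulomb case, the Lipschitz assumption on $u$ is restrictive. Equation \eqref{agg} is well posed for bounded densities (see \cite{SV14} for $\phi=0$), and then $u$ is in general only log-Lipschitz. At this regularity the standard stability estimates are of Osgood type \cite{Loe06}, with exponents that deteriorate in time. For instance, the mean-field estimate of Jiang, Qiao, Wu and Zhang \cite{JQWZ} for bounded Coulomb flows carries the exponent $(1+T\|\rho_0\|_{L^\infty})^{-c}$. For the two-dimensional Euler equation with bounded vorticity, the H\"older exponent of the flow really does decay \cite{BC94}. One might therefore expect a rate $\e^{\alpha(T)}$, with $\alpha(T)\to0$, for \eqref{euler}.

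We show that there is no such loss. For every bounded density, every $\gamma>0$ and every $T$, the rate is $\e$, even for ill-prepared velocities. After the initial layer, the velocity converges at the same rate. The reason is that the Coulomb flow cannot sustain a large strain along a trajectory. Let $S_\ell$ and $P_\ell$ be the gradient of $K\star\rho$ and the density, both averaged at scale $\ell$ around a moving particle. We find the relation
\begin{equation}\label{keyintro}
\nu\,\frac{d}{dt}P_\ell=-\frac12\,\ell\pa_\ell|S_\ell|^2+\mathcal O(1).
\end{equation}
Since $P_\ell$ is bounded, integration over scales and time gives $\int_0^T|S_\ell|^2dt\le C\log(e/\ell)$. The pointwise bound would give only the square of this logarithm. As a consequence, H\"older norms of perturbations propagate with an arbitrarily small loss of exponent. We use this to construct a solution of a regularized version of \eqref{euler} that stays within $\mathcal O(\e)$ of the limit. The regularization scale can be any power of $\e$. Thus the Osgood loss, which does occur when we compare with weak solutions, affects only a negligible error.

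To our knowledge, \eqref{keyintro} and its consequences are new. The other tools have known sources. The modulated energy goes back to \cite{Bre00}, see also \cite{LT17}, and we couple it with a transport distance as in \cite{FK19,Choi}. Mollified test fields were used at bounded density in \cite{Ros22,JQWZ}, and a time-dependent weight on the transport cost appears in \cite{JQWZ}. Norms with a decreasing exponent come from the losing estimates for transport equations \cite{BC94,BCD}. The description of the strain as a function of the logarithm of the scale is familiar from the study of vortex patches with corners \cite{EJ,EJo}.

We fix some notation. We write $\cP_2$ for the probability measures on $\R^d$ with finite second moment, $d_p$ for the $p$-Wasserstein distance, $\#$ for the push-forward, and $\la v,w\ra_\rho=\int v\cdot w\,d\rho$. The norm $\|\cdot\|_\infty$ is taken in space, and $\|\nabla U\|_\infty$ is the Lipschitz constant of $U$. The space $\mc_b^k$ consists of the $\mc^k$ functions that are bounded together with their derivatives up to order $k$. We set
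\[
\|f\|_{LL}:=\|f\|_\infty+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|(1+\log^+(1/|x-x'|))}.
\]
Finally, $\chi_\ell$ is a standard mollifier supported in the ball of radius $\ell$.

Section \ref{sec_res} contains the definitions and the main results. Section \ref{sec_mod} collects the estimates on the Wasserstein distance and the modulated energy, and Section \ref{sec_reg} treats regular potentials. The strain estimate is proved in Section \ref{sec_strain} and applied to the Coulomb case in Section \ref{sec_coul}. Appendix \ref{app} shows that dissipative solutions exist.

\section{Main results}\label{sec_res}

We begin with the notions of solution. Define
\[
\cI(\rho):=\frac12\iint W(x-y)\,\rho(dx)\rho(dy),\qquad \cE(\rho,u):=\frac\e2\|u\|_{L^2(\rho)}^2+\cI(\rho),
\]
\[
B_U(\rho):=\frac12\iint_{x\neq y}K(x-y)\cdot(U(x)-U(y))\,\rho(dx)\rho(dy).
\]
The last expression is the symmetrized form of $\la K\star\rho,U\ra_\rho$. It is finite when $\cI(\rho)$ is finite and $U\in\mc^1_b$.

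\begin{definition}\label{def_diss}
Let $\rho_0^\e\in\cP_2$ and $\cE(\rho_0^\e,u_0^\e)<\infty$. A pair $(\rho^\e,u^\e)$ with $\rho^\e\in\mc([0,T];\cP_2)$ and $\|u^\e\|_{L^2(\rho^\e)}\in L^\infty(0,T)$ is a \emph{dissipative solution} of \eqref{euler} with these data if there is a nonnegative $\cD\in L^\infty(0,T)$ such that the following hold.
\begin{itemize}
\item[(i)] The continuity equation holds in the sense of distributions, and $\rho^\e(0)=\rho^\e_0$.
\item[(ii)] For every $U\in\mc_b^1(\R^d\times[0,T];\R^d)$ and a.e.\ $t$,
\[
\left|\e\la u^\e,U\ra_{\rho^\e}\Big|_0^t-\int_0^t\Big(\e\la u^\e,\pa_tU+u^\e\cdot\nabla U\ra_{\rho^\e}-\la\cL_{\rho^\e}u^\e,U\ra_{\rho^\e}+B_U(\rho^\e)\Big)ds\right|\le(d+1)\int_0^t\|\nabla U\|_\infty\cD\,ds .
\]
\item[(iii)] For a.e.\ $t$,
\[
\cE(\rho^\e,u^\e)(t)+\cD(t)+\int_0^t\la\cL_{\rho^\e}u^\e,u^\e\ra_{\rho^\e}\,ds\le\cE(\rho^\e_0,u^\e_0).
\]
\end{itemize}
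We call it a \emph{weak solution} if $\cD=0$ and the energy inequality also holds starting from almost every time.
\end{definition}

Distributional solutions in $\cP_2$ with an exact energy balance, as used in \cite{Choi}, are weak solutions in this sense.

\begin{definition}
A \emph{solution} of \eqref{agg} is a pair consisting of $\rho\in\mc([0,T];\cP_2)$ and a bounded Borel field $u$, such that the continuity equation holds in the sense of distributions and \eqref{nu} holds at every point. In the Coulomb case we also require $\rho\in L^\infty(\R^d\times(0,T))$.
\end{definition}

Our first result concerns regular potentials. It removes the largeness of $\gamma$ from the estimate of \cite{Choi} and replaces the factor $\sqrt\e$ by $\e$.

\begin{theorem}\label{thm_reg}
Let $\gamma,T>0$, $p\in[1,2]$, $\nabla W,\phi\in\W^{1,\infty}$, and $\rho_0\in\cP_2$. Then \eqref{agg} has a unique solution with $\rho(0)=\rho_0$. There are $C,\e_0>0$, depending only on $d,\gamma,T$ and the norms of $\nabla W$ and $\phi$, such that every weak solution of \eqref{euler} with $\e\le\e_0$ satisfies, for a.e.\ $t\in[0,T]$,
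\begin{align*}
d_p(\rho^\e(t),\rho(t))&\le C\big(d_p(\rho_0^\e,\rho_0)+\e V_0+\e\big),\\
\|(u^\e-u)(t)\|_{L^2(\rho^\e(t))}&\le V_0e^{-\gamma t/(2\e)}+C\big(d_p(\rho_0^\e,\rho_0)+\e V_0+\e\big),
\end{align*}
where $V_0:=\|u_0^\e-u(0)\|_{L^2(\rho_0^\e)}$.
\end{theorem}

Our main result concerns the Coulomb potential.

\begin{theorem}\label{thm_coul}
Let $\gamma,T>0$, let $W$ be the Coulomb potential, and let $\phi\in\W^{2,\infty}$. Let $\rho_0\in\cP_2\cap L^\infty$, and let $u_0$ be any vector field with $\|u_0\|_{LL}<\infty$. Then \eqref{agg} has a unique solution with $\rho(0)=\rho_0$. There are $C,\theta,\e_0>0$, depending only on $d$, $\gamma$, $T$, $\|\phi\|_{\W^{2,\infty}}$, $\|\rho_0\|_{L^\infty}$ and $\|u_0\|_{LL}$, with the following property. Let $\e\le\e_0$, and let $(\rho^\e,u^\e)$ be a dissipative solution of \eqref{euler} such that
\[
\cH_0:=\e\|u_0^\e-u_0\|^2_{L^2(\rho_0^\e)}+\|K\star(\rho_0^\e-\rho_0)\|_{L^2}^2+d_2^2(\rho_0^\e,\rho_0)\le\tfrac12 .
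\]
Put $J:=\|u_0-u(0)\|_\infty$. Then, for a.e.\ $t\in[0,T]$,
\begin{align}
d_2(\rho^\e(t),\rho(t))+\|K\star(\rho^\e-\rho)(t)\|_{L^2}&\le C(\e+\cH_0^\theta),\label{main1}\\
\|(u^\e-u)(t)\|_{L^2(\rho^\e(t))}&\le Je^{-\gamma t/\e}+C(\e+\e^{-1/2}\cH_0^\theta),\label{main2}
\end{align}
and
\begin{equation}\label{main3}
\int_0^T\|u^\e-u\|^2_{L^2(\rho^\e)}\,dt\le C(\e J^2+\e^2+\cH_0^{2\theta}).
\end{equation}
In particular, every dissipative solution with data $(\rho_0,u_0)$ satisfies
\[
d_2(\rho^\e,\rho)+\|K\star(\rho^\e-\rho)\|_{L^2}\le C\e,\qquad \|u^\e-u\|_{L^2(\rho^\e)}\le Je^{-\gamma t/\e}+C\e .
\]
\end{theorem}

The well-prepared choice $u_0=u(0)$ is always admissible, and it gives $J=0$. The estimate behind Theorem \ref{thm_coul} is of independent interest, already for $\phi=0$. To state it, we set
\[
K_\ell(x):=\frac{c_d\,x}{(|x|^2+\ell^2)^{d/2}},\qquad S_\ell:=\nabla K_\ell\star\rho .
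\]

\begin{theorem}\label{thm_flow}
In the setting of Theorem \ref{thm_coul}, let $Y$ be the flow of $u$. For every $a\in\R^d$ and $\ell\in(0,1]$,
\[
\int_0^T|S_\ell(Y(a,t),t)|^2\,dt\le C\log(e/\ell).
\]
Moreover, for $a\ne a'$ and $t\in[0,T]$,
\[
\left|\log\frac{|Y(a,t)-Y(a',t)|}{|a-a'|}\right|\le C\left(1+\sqrt{\log^+(1/|a-a'|)}\right).
\]
In particular, $Y(\cdot,t)$ and its inverse are locally H\"older continuous with every exponent less than one.
\end{theorem}

\begin{remark}[Optimality]
Let the data be $(\rho_0,u_0)$. Constant test fields in Definition \ref{def_diss} (ii) give $\int u^\e d\rho^\e=e^{-\gamma t/\e}\int u_0\,d\rho_0$, whereas \eqref{agg} gives $\int u\,d\rho=0$. Comparing the centers of mass, we obtain
\[
d_1(\rho^\e(t),\rho(t))\ge\frac\e\gamma\big(1-e^{-\gamma t/\e}\big)\left|\int u_0\,d\rho_0\right|.
\]
Hence the order $\e$ for the densities cannot be improved in Theorem \ref{thm_reg} or Theorem \ref{thm_coul}.
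\end{remark}

\begin{remark}[Rougher data]
If $\rho_0^\e=\rho_0$ and $u_0^\e$ is merely bounded in $L^2(\rho_0)$, then \eqref{main1} with $u_0=0$ gives convergence at the rate $\e^\theta$. The exponent $\theta$ furnished by the proof decreases with $T$, and we do not claim that it is sharp. When $u$ is Lipschitz, one can take $\theta=1/2$ in \eqref{main1}, for every $\gamma>0$ and every bounded Lipschitz $\phi$; see Remark \ref{rmk_lip}. We do not treat unbounded limiting densities or estimates uniform in $T$.
\end{remark}

\section{Wasserstein distance and modulated energy}\label{sec_mod}

In this section $(\rho^\e,u^\e)$ is a dissipative solution. We compare it with $\bar\rho=X_\#\rho_0$, where $X$ is a flow of a bounded continuous field $\bar u$ and $X(0)=\id$. For a test field $U$ we write
\[
v:=u^\e-U,\qquad V(t):=\|v\|_{L^2(\rho^\e)} .
\]
The first lemma is a differential form of \cite[Proposition 3.1]{Choi}.

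\begin{lemma}\label{lem_Q}
Let $p\in[1,2]$. There is an absolutely continuous function $Q\ge d_p(\rho^\e,\bar\rho)$ with $Q(0)=d_p(\rho^\e_0,\rho_0)$ such that, for every bounded $U$ that is Lipschitz in $x$,
\[
Q'\le\|\nabla U\|_\infty Q+V+\|U-\bar u\|_\infty\qquad\text{a.e.\ in }(0,T).
\]
\end{lemma}

\begin{proof}
By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a probability measure on absolutely continuous solutions of $\dot\zeta=u^\e(\zeta,t)$ whose marginal at time $t$ is $\rho^\e(t)$. Glue it to an optimal plan between $\rho^\e_0$ and $\rho_0$. This produces a measure $\pi$ on pairs $(\zeta,a)$, and we set $Q(t)=\|\zeta(t)-X(a,t)\|_{L^p(\pi)}$. Since
\[
\dot\zeta-\dot X=v(\zeta)+\big(U(\zeta)-U(X)\big)+(U-\bar u)(X),
\]
the claim follows from Minkowski's inequality.
\end{proof}

The operator $\cL_\rho$ is symmetric on $L^2(\rho)$, and
\[
\la\cL_\rho v,v\ra_\rho=\gamma\|v\|_{L^2(\rho)}^2+\frac12\iint\phi(x-y)|v(x)-v(y)|^2\rho(dx)\rho(dy)\ge\gamma\|v\|^2_{L^2(\rho)} .
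\]
Let $U\in\mc^1_b$. Subtract the momentum equation tested with $U$ from the energy inequality, and add the continuity equation tested with $\frac\e2|U|^2$. For a.e.\ $t$, this gives
\begin{equation}\label{basic}
\begin{aligned}
&\Big(\frac\e2V^2+\cI(\rho^\e)\Big)\Big|_0^t+\cD(t)+\gamma\int_0^tV^2ds\\
&\quad\le\int_0^t\Big(\|\nabla U\|_\infty\big(\e V^2+(d+1)\cD\big)-\la v,\e(\pa_tU+U\cdot\nabla U)+\cL_{\rho^\e}U\ra_{\rho^\e}-B_U(\rho^\e)\Big)ds .
\end{aligned}
\end{equation}
For weak solutions, the initial time may be replaced by almost any time.

\begin{lemma}\label{lem_H}
Let $W$ be the Coulomb potential, let $\bar\rho$ be bounded, and let $U\in\mc^1_b$. Set $g:=K\star(\rho^\e-\bar\rho)$ and
\[
\cH:=\frac\e2V^2+\frac12\|g\|_{L^2}^2+\cD,\qquad \cR:=\e(\pa_tU+U\cdot\nabla U)+\cL_{\rho^\e}U-K\star\bar\rho,
\]
with the convention $\cD(0)=0$. Then, for a.e.\ $t$,
\[
\cH(t)+\gamma\int_0^tV^2ds\le\cH(0)+\int_0^t\Big(C\|\nabla U\|_\infty\cH+V\|\cR\|_\infty+C\cH^{1/2}\|U-\bar u\|_\infty\Big)ds,
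\]
where $C$ depends only on $d$ and $\|\bar\rho\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The two measures have equal masses and finite second moments. Hence
\[
\tfrac12\|g\|_{L^2}^2=\cI(\rho^\e)-\int W\star\bar\rho\,d\rho^\e+\cI(\bar\rho).
\]
The function $W\star\bar\rho$ is $\mc^1$ in $(x,t)$ with bounded derivatives, so it may be used as a test function in the continuity equations. We find
\[
\frac d{dt}\Big(\cI(\bar\rho)-\int W\star\bar\rho\,d\rho^\e\Big)=\la K\star\bar\rho,u^\e\ra_{\rho^\e}+\la g,\bar u\ra_{\bar\rho}.
\]
By bilinearity,
\[
B_U(\rho^\e)=B_U(\rho^\e-\bar\rho)+\la K\star\bar\rho,U\ra_{\rho^\e}+\la g,U\ra_{\bar\rho}.
\]
Since $g$ is a gradient and $\nabla\cdot g=\rho^\e-\bar\rho$, we also have
\[
B_U(\rho^\e-\bar\rho)=-\int\nabla U:\Big(g\otimes g-\frac12|g|^2I\Big)dx .
\]
For smooth densities this is an integration by parts. The general case follows by mollification and dominated convergence. Indeed, for $d\ge2$ the kernel of $B_U$ is $\mathcal O(|x-y|^{2-d})$ and measures of finite energy have no atoms, while for $d=1$ the kernel is bounded and continuous.

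Insert these identities in \eqref{basic}. The terms containing $K\star\bar\rho$ complete $-\la v,\cR\ra_{\rho^\e}$. The remaining term $\la g,\bar u-U\ra_{\bar\rho}$ is at most $\|\bar\rho\|_{L^2}\|g\|_{L^2}\|U-\bar u\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm_reg}: Regular interaction case}\label{sec_reg}

We divide the proof into two steps. The first will be used again in the Coulomb case.

\medskip
{\bf Step A: the limiting equation.} For $Y\in\id+\mc_b$ and $w\in\mc_b$, define
\[
\cL_Yw(a):=\gamma w(a)+\int\phi(Y(a)-Y(b))(w(a)-w(b))\,\rho_0(db),\qquad F_Y(a):=\int K(Y(a)-Y(b))\,\rho_0(db).
\]
For small $\tau>0$, the operator $I-\tau\cL_Y$ has a nonnegative kernel of total mass $1-\tau\gamma$. Thus $\|I-\tau\cL_Y\|\le1-\tau\gamma$ on $\mc_b$. By the Neumann series, $\cL_Y$ is invertible for every $\gamma>0$, and
\begin{equation}\label{Linv}
\|\cL_Y^{-1}w\|_\infty\le\gamma^{-1}\|w\|_\infty,\qquad\|(\cL_X-\cL_Y)w\|_\infty\le C\|X-Y\|_\infty\|w\|_\infty .
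\end{equation}
The same bound on $I-\tau\cL_X$ shows that a solution of $\e\dot w+\cL_{X(t)}w=G$ satisfies
\begin{equation}\label{maxp}
\|w(t)\|_\infty\le e^{-\gamma t/\e}\|w(0)\|_\infty+\frac1\e\int_0^te^{-\gamma(t-s)/\e}\|G(s)\|_\infty\,ds .
\end{equation}

When $K$ is bounded and Lipschitz, \eqref{Linv} shows that
\begin{equation}\label{lagr}
\cL_Y\dot Y=F_Y,\qquad Y(0)=\id,
\end{equation}
is an ordinary differential equation in $\id+\mc_b$ with a bounded, globally Lipschitz right-hand side. In particular, $\dot Y$ is Lipschitz in time. Put $\rho=Y_\#\rho_0$, and define $u$ by \eqref{nu} with $\rho u$ on the right replaced by $Y_\#(\dot Y\rho_0)$. Then $u(Y,t)=\dot Y$, the pair $(\rho,u)$ solves \eqref{agg}, and $u$ is bounded and Lipschitz in $(x,t)$. Conversely, the velocity of any solution is Lipschitz in $x$ by \eqref{nu}. Its flow therefore transports $\rho_0$ to $\rho$ and solves \eqref{lagr}. This proves uniqueness.

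\medskip
{\bf Step B: the error estimate.} We use Section \ref{sec_mod} with $(\bar\rho,\bar u)=(\rho,u)$. For regular potentials,
\[
\frac d{dt}\cI(\rho^\e)=-\la K\star\rho^\e,u^\e\ra_{\rho^\e},\qquad B_U(\rho^\e)=\la K\star\rho^\e,U\ra_{\rho^\e}.
\]
Moreover, by the Kantorovich--Rubinstein duality,
\[
\|\cL_{\rho^\e}u-K\star\rho^\e\|_\infty=\|(\cL_{\rho^\e}-\cL_\rho)u-K\star(\rho^\e-\rho)\|_\infty\le Cd_1(\rho^\e,\rho)\le CQ .
\]
Apply \eqref{basic} to mollifications $U$ of $u$ and pass to the limit. Write $V=\|u^\e-u\|_{L^2(\rho^\e)}$. If $\e\|\nabla u\|_{L^\infty}\le\gamma/2$, we get
\[
\frac\e2(V^2)'+\frac\gamma2V^2\le C(Q+\e)V
\]
in the sense of distributions, with $V(0+)\le V_0$. The chain rule for $\sqrt{V^2+\tau^2}$, followed by $\tau\to0$, gives $V\le y$ a.e., where
\[
\e y'+\frac\gamma2y=C(Q+\e),\qquad y(0)=V_0 .
\]
Lemma \ref{lem_Q} gives $Q'\le CQ+y$. Hence $(Q+2\e y/\gamma)'\le C(Q+\e)$, and Gr\"onwall's lemma yields the first estimate. Solving the equation for $y$ yields the second. \qed

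\section{Strain estimate for the Coulomb flow}\label{sec_strain}

From now on $W$ is the Coulomb potential and $K_0:=K$. The constants $C$ depend only on the quantities listed in Theorem \ref{thm_coul}.

\subsection{Kernel estimates}
For $\ell>0$, put
\[
\eta_\ell:=\nabla\cdot K_\ell=\frac{dc_d\,\ell^2}{(|x|^2+\ell^2)^{1+d/2}} .
\]
This is a probability density, and $K_\ell=K\star\eta_\ell$. Direct computation and scaling give
\begin{equation}\label{kern}
\ell\pa_\ell K_\ell=-x\eta_\ell,\qquad|\nabla^jK_\ell|\le C(|x|+\ell)^{1-d-j}\quad(j=0,1,2),\qquad\|K_\ell-K\|_{L^1}\le C\ell .
\end{equation}
Let $\rho$ be a bounded probability density. The matrix $S_\ell$ is symmetric, with trace $P_\ell:=\eta_\ell\star\rho\in[0,\|\rho\|_\infty]$. By \eqref{kern},
\begin{equation}\label{dS}
\ell\pa_\ell S_\ell=-P_\ell I-(x\otimes\nabla\eta_\ell)\star\rho .
\end{equation}
We use the Frobenius norm for $S_\ell$. With constants depending on $\|\rho\|_\infty$, we have for $0<\ell\le1$
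\begin{equation}\label{Sbd}
|\ell\pa_\ell S_\ell|+\ell|\nabla S_\ell|\le C,\qquad|S_\ell|\le C\int\frac{\rho(x-z)}{(|z|+\ell)^d}\,dz\le C\log(e/\ell).
\end{equation}
For a regularization parameter $r\in[0,1/2]$ and a distance $h>0$, we write
\[
\ell_h:=\min\{1,h+r\},\qquad L_h:=\log(1/\ell_h).
\]
Note that $|L_h-L_{h'}|\le|\log(h/h')|$.

\begin{lemma}\label{lem_exp}
Let $\rho$ be a bounded probability density, and let $u$ be a bounded field with $\cL_\rho u=K_r\star\rho$. Then $\|u\|_\infty\le C$. Moreover, for $0<\ell\le1$ with $\ell\ge r$, and for all $x,z\in\R^d$,
\begin{equation}\label{exp}
\big|\nu(x)\big(u(x)-u(x-z)\big)-S_\ell(x)z\big|\le C\big(\ell+|z|^2/\ell\big).
\end{equation}
If $h=|x-x'|>0$, then
\begin{equation}\label{LL}
|u(x)-u(x')|\le C\big(1+|S_{\ell_h}(x)|\big)h\le C(1+L_h)h .
\end{equation}
\end{lemma}

\begin{proof}
Put $E_r=K_r\star\rho$. The argument for \eqref{Linv} gives $\gamma\|u\|_\infty\le\|E_r\|_\infty\le C$. The functions $\nu$ and $\phi\star(\rho u)$ are Lipschitz, so
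\[
\nu(x)(u(x)-u(x-z))=E_r(x)-E_r(x-z)+\mathcal O(|z|).
\]
We have $\|E_r-E_\ell\|_\infty\le C\ell$ and $\|\nabla^2E_\ell\|_\infty\le C/\ell$. Taylor's formula for $E_\ell$ then gives \eqref{exp}.

If $h\ge1/2$, then \eqref{LL} follows from the bound on $u$. If $r\le h<1/2$, it follows from \eqref{exp} with $\ell=\ell_h$. If $h<r$, apply Taylor's formula to $E_r$ itself and use $|S_r-S_{\ell_h}|\le C$.
\end{proof}

\subsection{The limiting equation and its regularization}
For $r\in(0,1/2]$, let $Y^r$ solve \eqref{lagr} with $K$ replaced by $K_r$. Denote the corresponding density and velocity by $(\rho^r,u^r)$.

\begin{proposition}\label{prop_wp}
Equation \eqref{agg} has a unique solution $(\rho,u)=:(\rho^0,u^0)$ with initial density $\rho_0$. Let $Y^0$ be its flow. There is $\theta_1\in(0,1/2]$ such that, for all $r\in[0,1/2]$ and $t\in[0,T]$,
\[
\|\rho^r\|_\infty\le\big(1+\|\phi\|_\infty/\gamma\big)\|\rho_0\|_\infty,\qquad\|Y^r-Y^0\|_\infty+\|\dot Y^r-\dot Y^0\|_\infty\le Cr^{\theta_1}.
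\]
\end{proposition}

\begin{proof}
Let $r>0$. Take the divergence of \eqref{nu} and use $\pa_t\nu=-\nabla\cdot\phi\star(\rho^ru^r)$, as in the computation behind the critical thresholds of \cite{CCTT}. This gives
\[
\nu\,\nabla\cdot u^r=\eta_r\star\rho^r-(\pa_t+u^r\cdot\nabla)\nu\ge-(\pa_t+u^r\cdot\nabla)\nu .
\]
Consequently,
\[
\det\nabla Y^r(a,t)\ge\frac{\nu(a,0)}{\nu(Y^r(a,t),t)}\ge\frac\gamma{\gamma+\|\phi\|_\infty},
\]
which proves the density bound.

Next, consider two flows with bounded densities and parameters $0\le r'\le r$. Put $\ell=r+\|Y^r-Y^{r'}\|_\infty$. In both forces, replace the kernel by $K_\ell$. By \eqref{kern}, this costs $C\ell$. For $|\zeta|\le2\ell$ we have $|K_\ell(z+\zeta)-K_\ell(z)|\le C\ell(|z|+\ell)^{-d}$. Therefore \eqref{Linv} gives
\[
\dot\ell\le\|\dot Y^r-\dot Y^{r'}\|_\infty\le C\ell\big(1+\log^+(1/\ell)\big),\qquad\ell(0)=r .
\]
It follows that $\ell\le Cr^{\exp(-CT)}$. Thus $Y^r$ converges in $\mc^1([0,T];\id+\mc_b)$ as $r\to0$, at the stated rate. The limit solves \eqref{lagr} and defines a solution of \eqref{agg}, as in Section \ref{sec_reg}.

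By Lemma \ref{lem_exp}, the velocity of any solution is log-Lipschitz, so its integral curves are unique. By the superposition principle, its flow transports $\rho_0$ to $\rho$ and hence solves \eqref{lagr}. The inequality above with $r=r'=0$, together with Osgood's lemma, gives uniqueness.
\end{proof}

\subsection{The strain along trajectories}
Fix $r\in[0,1/2]$, write $Y=Y^r$, and let $S_\ell$, $P_\ell$ and $\nu$ be computed from $\rho^r$. For two labels $a\ne a'$, set
\begin{equation}\label{hk}
h(t):=|Y(a,t)-Y(a',t)|,\qquad\kappa(t):=|S_{\ell_{h(t)}}(Y(a,t),t)| .
\end{equation}

\begin{proposition}\label{prop_strain}
For all $a\in\R^d$ and $0<\ell\le1$ with $\ell\ge r$,
\begin{equation}\label{strain}
\int_0^T|S_\ell(Y(a,t),t)|^2dt\le C\log(e/\ell).
\end{equation}
For all $a\ne a'$ and $s,t\in[0,T]$,
\begin{equation}\label{pair}
\left|\int_s^t\kappa\,d\tau\right|+\left|\log\frac{h(s)}{h(t)}\right|\le C\Big(1+\sqrt{|t-s|L_{h(t)}}\Big).
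\end{equation}
The constants do not depend on $r$.
\end{proposition}

\begin{proof}
We evaluate all quantities at $x=Y(a,t)$. Since $P_\ell=\int\eta_\ell(Y(a)-Y(b))\rho_0(db)$, we have
\[
\frac d{dt}P_\ell=\int\nabla\eta_\ell(z)\cdot\big(u^r(x)-u^r(x-z)\big)\rho^r(x-z)\,dz .
\]
The bound $|\nabla\eta_\ell|\le C\ell^2(|z|+\ell)^{-d-3}$ gives $\int|\nabla\eta_\ell|(\ell+|z|^2/\ell)\,dz\le C$. Using \eqref{exp} and then \eqref{dS}, we obtain
\[
\nu\frac d{dt}P_\ell=S_\ell:\big((z\otimes\nabla\eta_\ell)\star\rho^r\big)+\mathcal O(1)=-\frac12\ell\pa_\ell|S_\ell|^2-P_\ell^2+\mathcal O(1).
\]
This is \eqref{keyintro}, because $P_\ell$ is bounded. Divide by $\nu$, which does not depend on the scale, and integrate over the scales $\ell'\in[\ell,1]$ against $d\ell'/\ell'$. Since $|S_1|\le C$, this gives
\[
\frac{|S_\ell|^2}{2\nu}\le\frac d{dt}\int_\ell^1P_{\ell'}\frac{d\ell'}{\ell'}+C\log(e/\ell).
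\]
The integral on the right lies between $0$ and $C\log(1/\ell)$, and $\nu\le\gamma+\|\phi\|_\infty$. Integration in time proves \eqref{strain}.

For \eqref{pair}, fix $t$ and put $\ell=\ell_{h(t)}$ and $\Theta(s)=|\int_s^t(1+\kappa)\,d\tau|$. By \eqref{LL},
\[
|\log(h(s)/h(t))|\le C\Theta(s).
\]
By \eqref{Sbd},
\[
\kappa(s)\le|S_\ell(Y(a,s),s)|+C|L_{h(s)}-L_{h(t)}|\le|S_\ell(Y(a,s),s)|+C\Theta(s).
\]
Gr\"onwall's lemma, the Cauchy--Schwarz inequality and \eqref{strain} now give
\[
\Theta(s)\le C\left|\int_s^t\big(1+|S_\ell(Y(a,\tau),\tau)|\big)d\tau\right|\le C\Big(1+\sqrt{|t-s|L_{h(t)}}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flow}]
Take $r=0$ in \eqref{strain}, and take $r=0$ and $t=0$ in \eqref{pair}.
\end{proof}

\section{Proof of Theorem \ref{thm_coul}: Coulomb interaction case}\label{sec_coul}

Let $n\ge1$ be an integer, to be chosen at the end, and put $r=\e^n$. We write $Y=Y^r$, and $F_Y$ now denotes the force computed with $K_r$. Constants denoted by $C_n$ may depend on $n$, whereas those denoted by $C$ may not. Throughout, $\e$ is small depending on $n$.

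\subsection{A perturbation estimate}
For a function $f$ of the labels, write $[f]:=f(a)-f(a')$. With $h(t)$ and $\kappa(t)$ as in \eqref{hk}, define
\[
\sigma(t):=\frac{1+t/T}{8n},\qquad\omega_t(h):=he^{\sigma(t)L_h},\qquad\|f\|_{(t)}:=\|f\|_\infty+\sup_{a\ne a'}\frac{|[f]|}{\omega_t(h(t))}.
\]
This is a H\"older norm of exponent $1-\sigma(t)$ above the scale $r$, and a Lipschitz norm below it. The function $\omega_t(h)/h$ is nonincreasing in $h$, and $\omega_t(h)/\sqrt h$ is nondecreasing. Also,
\begin{equation}\label{om}
h\le\omega_t(h)\le\e^{-1/4}h,\qquad(1+L_h)^2h\le C_n\omega_t(h).
\end{equation}
In particular, $\|\dot Y\|_{(t)}\le C_n$ by \eqref{LL}. We will also use that, for any $X\in\id+\mc_b$,
\begin{equation}\label{Ldiff}
\big|[\cL_Xw]-\nu_X(a)[w]\big|\le C|[X]|\,\|w\|_\infty,\qquad\nu_X(a):=\gamma+\int\phi(X(a)-X(b))\rho_0(db)\ge\gamma .
\end{equation}

\begin{lemma}\label{lem_G}
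Fix $t$, and let $\delta\in\mc_b$ satisfy $N:=\|\delta\|_{(t)}\le\e^{1/2}$. Then
\[
\cG(\delta):=F_{Y+\delta}-F_Y-(\cL_{Y+\delta}-\cL_Y)\dot Y
\]
satisfies
\[
\|\cG(\delta)\|_\infty\le C_nN,\qquad|[\cG(\delta)]|\le\kappa|[\delta]|+C_nN\omega_t(h).
\]
Moreover, $\|\ddot Y\|_{(t)}\le C_n$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_t$, $\sigma=\sigma(t)$, $\xi=\delta\circ Y^{-1}$, $x=Y(a)$ and $x'=Y(a')$. By \eqref{om}, the Lipschitz constant of $\xi$ is at most $\e^{1/4}$. We may assume that $\e^{1/4}\log(e/r)\le1/8$.

The alignment part of $\cG$ is, up to sign,
\[
\int\big(\phi(x-y+\xi(x)-\xi(y))-\phi(x-y)\big)\big(u^r(x)-u^r(y)\big)\rho^r(y)\,dy .
\]
It is bounded by $CN$. Since $\phi\in\W^{2,\infty}$, its increment between $x$ and $x'$ is bounded by
\[
C\big(Nh+|[\delta]|+N|[\dot Y]|\big)\le C_nN\omega(h).
\]

The remaining part of $\cG$ is
\[
G(x)=\int\Gamma\big(x-y,\xi(x)-\xi(y)\big)\rho^r(y)\,dy,\qquad\Gamma(z,\zeta):=K_r(z+\zeta)-K_r(z).
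\]
With $z=x-y$, the function $\Gamma$ in the integrand is bounded by $CN\min\{1,\omega(|z|)\}|z|^{-d}$. The monotonicity properties of $\omega$ give $\int_0^{3h}\omega(s)\,ds/s\le6\omega(h)$ for all $h>0$. Thus $\|G\|_\infty\le CN$, which also settles the increment when $h\ge1/2$.

Let $h<1/2$. By the same bound, the region $|z|\le2h$ contributes at most $CN\omega(h)$ to each of $G(x)$ and $G(x')$. In the region $|z|>2h$, set for $\tau\in[0,1]$
\[
z_\tau=\tau x+(1-\tau)x'-y,\qquad\zeta_\tau=\tau\xi(x)+(1-\tau)\xi(x')-\xi(y).
\]
Then $|z_\tau-z|\le h\le|z|/2$, $|\zeta_\tau|\le\frac32\e^{1/4}|z|\le|z|/4$, and $|\zeta_\tau|\le2N\min\{1,\omega(|z|)\}$. We have
\[
\Gamma(z_1,\zeta_1)-\Gamma(z_0,\zeta_0)=\int_0^1\big(\nabla K_r(z_\tau+\zeta_\tau)-\nabla K_r(z_\tau)\big)d\tau\,(x-x')+\int_0^1\nabla K_r(z_\tau+\zeta_\tau)\,d\tau\,[\delta].
\]
The first term is at most $CNh\min\{1,\omega(|z|)\}(|z|+r)^{-d-1}$. Its integral against $\rho^r$ over $|z|>2h$ is at most
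\[
CNh\Big(1+\int_{2h}^\infty(s+r)^{-1-\sigma}ds\Big)\le C_nN\omega(h).
\]
For the second term, \eqref{kern} gives $|\pa_\ell\nabla K_\ell|\le C|z|^{-d-1}$. Hence
\[
\big|\nabla K_r(z_\tau+\zeta_\tau)-\nabla K_{h+r}(z)\big|\le Ch|z|^{-d-1}+C\e^{1/4}(|z|+r)^{-d}.
\]
The integral of the right-hand side against $\rho^r$ over $|z|>2h$ is at most $C+C\e^{1/4}\log(e/r)\le C$. In addition, $\int_{|z|\le2h}|\nabla K_{h+r}|\,dz\le C$. We conclude that
\[
\big|G(x)-G(x')-S_{\ell_h}(x)[\delta]\big|\le C_nN\omega(h),
\]
which proves the bounds on $\cG$.

Finally, the map $Y\mapsto\cL_Y^{-1}F_Y$ is $\mc^1$. Differentiating \eqref{lagr} in time gives
\[
\cL_Y\ddot Y=\lim_{\tau\to0}\tau^{-1}\cG(\tau\dot Y).
\]
Since $\kappa|[\dot Y]|\le C(1+L_h)^2h$, the bounds on $\cG$ and \eqref{om} give $\|\cL_Y\ddot Y\|_{(t)}\le C_n$. The last claim follows from \eqref{Linv} and \eqref{Ldiff}.
\end{proof}

\subsection{An approximate solution}
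Let $X$ solve the regularized inertial problem
\begin{equation}\label{inert}
\e\ddot X+\cL_X\dot X=F_X,\qquad X(0)=\id,\quad\dot X(0)=\chi_r\star u_0 .
\end{equation}
This is a locally Lipschitz equation for $(X-\id,\dot X)\in\mc_b\times\mc_b$, and its solution is global by \eqref{maxp}. Each trajectory solves an ordinary differential equation whose coefficients are $\mc^1$ in the position. Hence $X$ and $\dot X$ are $\mc^1$ in $(a,t)$, with bounded derivatives for fixed $\e$. Put
\[
\beta(t):=\e^{-1/3}e^{-\gamma t/(2\e)},\qquad\text{so that}\qquad\int_0^T\beta^2dt\le C .
\]

\begin{proposition}\label{prop_app}
For $t\in[0,T]$, the map $X(\cdot,t)$ is a diffeomorphism of $\R^d$, and
\begin{equation}\label{app1}
\|X-Y\|_\infty\le C_n\e,\qquad\|\dot X-\dot Y\|_\infty\le\|\dot X(0)-\dot Y(0)\|_\infty e^{-\gamma t/\e}+C_n\e .
\end{equation}
The functions $\bar\rho:=X_\#\rho_0$ and $\bar u:=\dot X\circ X^{-1}\in\mc_b^1$ satisfy
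\begin{equation}\label{app2}
\e(\pa_t\bar u+\bar u\cdot\nabla\bar u)+\cL_{\bar\rho}\bar u=K_r\star\bar\rho,\qquad\|\bar\rho\|_\infty+\|\bar u\|_\infty+\e\|\nabla\bar u\|_\infty\le C,
\end{equation}
and
\begin{equation}\label{app3}
|\bar u(x,t)-\bar u(x',t)|\le C|x-x'|\big(1+\log^+(1/|x-x'|)+\beta(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=X-Y$, $w=\dot\delta$, $N(t)=\|\delta(t)\|_{(t)}$ and $m(t)=\|w(t)\|_\infty$. The ratios $[\delta]/|a-a'|$ and $h/|a-a'|$ are Lipschitz in time, uniformly in the labels, and the second is bounded away from zero. Thus $N$ is continuous, and $N(0)=0$. We work on the largest time interval on which $N\le\e^{1/2}$. On this interval $|[\delta]|\le h/8$.

The log-Lipschitz bound on $u_0$ and \eqref{LL} give $|[w(0)]|\le C(1+L_{h(0)})h(0)$ and $m(0)\le C$. Subtracting \eqref{lagr} from \eqref{inert}, we find
\[
\e\dot w+\cL_Xw=\cG(\delta)-\e\ddot Y .
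\]
By \eqref{maxp} and Lemma \ref{lem_G},
\begin{equation}\label{mest}
m(t)\le m(0)e^{-\gamma t/\e}+\frac{C_n}\e\int_0^te^{-\gamma(t-s)/\e}(N+\e)\,ds .
\end{equation}
Integrating in time gives
\begin{equation}\label{mint}
\|\delta(t)\|_\infty\le\int_0^tm\,ds\le C_n\e+C_n\int_0^tN\,ds .
\end{equation}

For a pair of labels, \eqref{Ldiff} and Lemma \ref{lem_G} give
\begin{equation}\label{wpair}
\e\frac d{dt}|[w]|+\gamma|[w]|\le\kappa|[\delta]|+C_n(N+m+\e)\,\omega_t(h(t)).
\end{equation}
Since $\frac d{dt}|[\delta]|\le|[w]|$, the quantity $q:=\gamma|[\delta]|+\e|[w]|$ satisfies
\[
\dot q\le\frac\kappa\gamma q+C_n(N+m+\e)\,\omega_t(h(t)),\qquad q(0)\le C_n\e\,\omega_0(h(0)).
\]
We now use the strain estimate. For $s\le t$, put $Z=(t-s)L_{h(t)}$. By \eqref{pair},
\[
\exp\Big(\frac1\gamma\int_s^t\kappa\,d\tau\Big)\frac{\omega_s(h(s))}{\omega_t(h(t))}\le\exp\Big(\frac1\gamma\int_s^t\kappa\,d\tau+2\Big|\log\frac{h(s)}{h(t)}\Big|-\frac Z{8nT}\Big)\le\exp\Big(C+C\sqrt Z-\frac Z{8nT}\Big)\le C_n .
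\]
Duhamel's formula therefore yields
\[
\frac{q(t)}{\omega_t(h(t))}\le C_n\e+C_n\int_0^t(N+m+\e)\,ds .
\]
Take the supremum over the labels and use \eqref{mint}. We obtain $N(t)\le C_n\e+C_n\int_0^tN\,ds$, and hence $N\le C_n\e<\e^{1/2}$. The interval is thus all of $[0,T]$, and \eqref{app1} follows from \eqref{mest}.

We have $X=(\id+\xi)\circ Y$ with $\|\nabla\xi\|_\infty\le1/8$. So $X$ is a diffeomorphism, $|[X]|$ is comparable to $h$, and $\|\bar\rho\|_\infty\le2^d\|\rho^r\|_\infty$. The equation in \eqref{app2} is the Eulerian form of \eqref{inert}, and the bound on $\|\bar u\|_\infty$ follows from \eqref{app1}.

It remains to estimate $y:=|[w]|/h$. By \eqref{Sbd} and \eqref{LL}, we have $\kappa+|\dot h|/h\le C_n|\log\e|$. Then \eqref{wpair} and \eqref{om} give
\[
\e\dot y+\frac{3\gamma}4y\le C_n\e^{-1/4}\big(e^{-\gamma t/\e}+\e|\log\e|\big),\qquad y(0)\le C_n\e^{-1/4}.
\]
Hence $y\le C_n\e^{-1/4}(e^{-\gamma t/(2\e)}+\e|\log\e|)\le\beta+1$ for small $\e$. Together with \eqref{LL}, this shows that
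\[
|[\dot X]|\le C(1+L_h+\beta)h,
\]
with $C$ independent of $n$. Since $L_h\le\min\{\log^+(1/h),\,n|\log\e|\}$, both \eqref{app3} and the bound on $\e\|\nabla\bar u\|_\infty$ follow.
\end{proof}

\subsection{Comparison with dissipative solutions}

\begin{proof}[Proof of Theorem \ref{thm_coul}]
Existence and uniqueness for \eqref{agg} are contained in Proposition \ref{prop_wp}. We prove the estimates in three steps. We apply Lemma \ref{lem_Q}, with $p=2$, and Lemma \ref{lem_H} to the pair $(\bar\rho,\bar u)$ of Proposition \ref{prop_app}.

\medskip
{\bf Step A: the test field.} For a constant $\Lambda>0$ to be fixed below, put
\[
\mu_0:=\cH_0+r\le1,\qquad\mu(t):=\mu_0^{\exp(-\Lambda t)},\qquad\lambda:=\log(e/\mu),\qquad A:=\lambda+\beta,\qquad U:=\chi_\mu\star\bar u .
\]
Then $r\le\mu\le1$, the function $\lambda$ is nonincreasing, and $0\le\dot\mu\le\Lambda\lambda\mu$. By \eqref{app3}, the oscillation of $\bar u$ on balls of radius $\mu$ is at most $C\mu A$. Consequently,
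\[
\|U-\bar u\|_\infty+\mu\|\nabla U\|_\infty+\mu\|(\pa_\mu\chi_\mu)\star\bar u\|_\infty\le C\mu A .
\]
By \eqref{app2}, the residual in Lemma \ref{lem_H} is
\begin{align*}
\cR&=\e\big(U\cdot\nabla U-\chi_\mu\star(\bar u\cdot\nabla\bar u)\big)+\e\dot\mu\,(\pa_\mu\chi_\mu)\star\bar u+\big(\cL_{\bar\rho}U-\chi_\mu\star\cL_{\bar\rho}\bar u\big)\\
&\quad+(\chi_\mu\star K_r-K)\star\bar\rho+(\cL_{\rho^\e}-\cL_{\bar\rho})U .
\end{align*}
We bound the five terms in order. The first equals
\[
\e\int\chi_\mu(z)\big(U(x)-\bar u(x-z)\big)\cdot\nabla\bar u(x-z)\,dz,
\]
which is at most $C\mu A$ because $\e\|\nabla\bar u\|_\infty\le C$. The second is at most $C\Lambda\lambda\mu A$. The third is at most $C\mu A$, since $\cL_{\bar\rho}\bar u$ obeys the same oscillation bound as $\bar u$. The fourth is at most $C(r+\mu\lambda)$, by \eqref{kern} and the log-Lipschitz continuity of $K\star\bar\rho$. The fifth is at most $CAQ$, because $y\mapsto\phi(x-y)(U(x)-U(y))$ has Lipschitz constant at most $CA$. Altogether,
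\[
\|\cR\|_\infty\le CA\big(Q+(1+\Lambda)\lambda\mu\big).
\]

\medskip
{\bf Step B: the stability estimate.} By Lemma \ref{lem_Q},
\[
(\lambda Q^2)'\le2\lambda Q\,(CAQ+V+C\mu A).
\]
Add this to the inequality of Lemma \ref{lem_H}, and use Young's inequality to absorb the terms that are linear in $V$. Note that $A^2Q^2\le2(\lambda+\beta^2)\lambda Q^2$ and $\lambda^4\mu^2\le C\mu$. For $\cF:=\cH+\lambda Q^2$ we obtain
\[
\cF(t)+\frac\gamma2\int_0^tV^2ds\le\cF(0)+\int_0^t\Big(C_0(\lambda+\beta^2)\cF+C(1+\Lambda)^2(1+\beta^2)\mu\Big)ds,
\]
where $C_0$ is independent of both $n$ and $\Lambda$. Choose $\Lambda=2C_0$. Then, for $s\le t$,
\[
\exp\Big(C_0\int_s^t(\lambda+\beta^2)\,d\tau\Big)\le C\Big(\frac{\mu(t)}{\mu(s)}\Big)^{1/2}.
\]
Since $\|U(0)-u_0\|_\infty\le C\mu_0\lambda(0)$, we have $\cF(0)\le C\mu_0\lambda(0)\le C\mu_0^{1/2}$. Gr\"onwall's lemma gives, for a.e.\ $t$,
\begin{equation}\label{Fest}
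\cF(t)+\int_0^tV^2ds\le C\mu(T)^{1/2}=C\mu_*^4,\qquad\mu_*:=\mu(T)^{1/8}.
\end{equation}

\medskip
{\bf Step C: conclusion.} Set $\theta:=\min\{\theta_1,e^{-\Lambda T}/8\}$. This number does not depend on $n$, so we may now fix $n\ge2/\theta$. Then $r^\theta\le\e^2$ and $\mu_*\le\cH_0^\theta+\e^2$. From here on $C$ may depend on $n$. Propositions \ref{prop_wp} and \ref{prop_app} give
\[
\|X-Y^0\|_\infty\le C\e,\qquad\|\dot X-\dot Y^0\|_\infty\le Je^{-\gamma t/\e}+C\e .
\]
In particular, $d_2(\bar\rho,\rho)\le C\e$. Loeper's inequality \cite{Loe06} states that
\[
\|K\star(\bar\rho-\rho)\|_{L^2}\le\max\{\|\bar\rho\|_\infty,\|\rho\|_\infty\}^{1/2}\,d_2(\bar\rho,\rho).
\]
Together with \eqref{Fest}, this proves \eqref{main1}.

We turn to the velocity. Apply \eqref{exp} to $(\rho,u)$ with $r=0$ and $\ell=C\e\ge\|X-Y^0\|_\infty$. It gives
\[
|u(Y^0)-u(X)|\le C\e\big(1+|S_\ell(Y^0)|\big),
\]
where $S_\ell$ is now computed from $\rho$. By Plancherel's theorem, $\|S_\ell\|_{L^2}\le\|\rho\|_{L^2}$. Since $\rho$ is bounded, it follows that $\|u(Y^0)-u(X)\|_{L^2(\rho_0)}\le C\e$. Hence
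\[
\|\bar u-u\|_{L^2(\bar\rho)}=\|\dot X-\dot Y^0+u(Y^0)-u(X)\|_{L^2(\rho_0)}\le Je^{-\gamma t/\e}+C\e .
\]
The field $\bar u-u$ is H\"older continuous with exponent $1/2$ and constant $C(1+\beta)$. An optimal plan between $\rho^\e$ and $\bar\rho$ therefore shows that
\[
\|\bar u-u\|_{L^2(\rho^\e)}\le\|\bar u-u\|_{L^2(\bar\rho)}+C(1+\beta)Q^{1/2}.
\]
We also have $Q^{1/2}\le C\mu_*$ and $\|U-\bar u\|_\infty\le C(1+\beta)\mu_*$. We arrive at
\[
\|u^\e-u\|_{L^2(\rho^\e)}\le V+C(1+\beta)\mu_*+Je^{-\gamma t/\e}+C\e .
\]
Since $V\le C\e^{-1/2}\mu_*$ and $\beta\le\e^{-1/3}$, this gives \eqref{main2}. Squaring, integrating in time and using \eqref{Fest} gives \eqref{main3}.
\end{proof}

\begin{remark}\label{rmk_lip}
Suppose only that $\phi\in\W^{1,\infty}$, but that \eqref{agg} has a solution with $u\in\W^{1,\infty}(\R^d\times(0,T))$, as assumed in \cite{Choi}. Take $u_0=u(0)$ and $(\bar\rho,\bar u)=(\rho,u)$ in Lemmas \ref{lem_Q} and \ref{lem_H}, and let $U$ run through mollifications of $u$. Then $\limsup\|\cR\|_\infty\le C(\e+Q)$, and Gr\"onwall's lemma gives
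\[
\cH(t)+Q(t)^2+\int_0^tV^2ds\le C(\cH_0+\e^2)
\]
for every $\gamma>0$. Here $C$ also depends on $\|u\|_{\W^{1,\infty}}$.
\end{remark}

\appendix

\section{Existence of dissipative solutions}\label{app}

We check by a standard compactness argument that, for every $\e>0$, the data $(\rho_0,u_0)$ of Theorem \ref{thm_coul} generate a dissipative solution.

Fix $\e$, and let $X_r$ solve \eqref{inert} with $r>0$ arbitrary and $\dot X_r(0)=u_0$. Define $W_r$ by replacing $|x|$ with $(|x|^2+r^2)^{1/2}$ in $W$. Then $-\nabla W_r=K_r$, $W_r\ge-C(1+|x|)$, and $W_r\uparrow W$ as $r\downarrow0$. Put $\rho_r=(X_r)_\#\rho_0$ and $j_r=(X_r)_\#(\dot X_r\rho_0)$. The energy
\[
\cE_r=\frac\e2\|\dot X_r\|_{L^2(\rho_0)}^2+\frac12\iint W_r(x-y)\,\rho_r(dx)\rho_r(dy)
\]
satisfies an exact balance, and $\cE_r(0)\le\cE(\rho_0,u_0)$. This bounds the kinetic energy, the interaction energy and the second moments uniformly in $r$.

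For $U\in\mc^1_b$, the momentum balance holds exactly. Its only terms that are not continuous under narrow convergence of $(\rho_r,j_r)$ are
\[
\Pi_r=\e\int\dot X_r\cdot\big(\dot X_r\cdot\nabla U(X_r)\big)\,d\rho_0+\frac12\iint K_r(x-y)\cdot(U(x)-U(y))\,\rho_r(dx)\rho_r(dy).
\]
We have $|x||K_r|\le(d-2)W_r$ for $d\ge3$, while $|x||K_r|\le C$ for $d=2$ and $|K_r|\le C$ for $d=1$. So $\Pi_r$ is bounded, and $\int U\cdot dj_r$ is Lipschitz in time uniformly in $r$. Along a subsequence, therefore, $\rho_r\to\rho^\e$ in $d_1$ and $j_r\to\rho^\e u^\e$ narrowly for every $t$, and $\cE_r\rightharpoonup\bar\cE$ weakly-$*$ in $L^\infty(0,T)$.

Property (i) of Definition \ref{def_diss} passes to the limit, and it gives $\rho^\e\in\mc([0,T];\cP_2)$. By lower semicontinuity of the energy and the dissipation, $\cD:=\bar\cE-\cE(\rho^\e,u^\e)$ is nonnegative and (iii) holds.

Finally, consider $(d+1)\|\nabla U\|_\infty\cE_r\pm\Pi_r$. Its kinetic part is the integral of a nonnegative quadratic form in the velocity. Its interaction kernel is bounded below by $-C(1+|x-y|)$ and converges locally uniformly off the diagonal. For $d\ge2$ the diagonal is negligible for $\rho^\e\otimes\rho^\e$, and for $d=1$ the convergence is uniform everywhere. Hence, for each $t$, the lower limit of this expression is at least
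\[
(d+1)\|\nabla U\|_\infty\cE(\rho^\e,u^\e)\pm\big(\e\la u^\e,u^\e\cdot\nabla U\ra_{\rho^\e}+B_U(\rho^\e)\big).
\]
Fatou's lemma in time, applied with both signs, gives (ii).

\end{document}
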